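# Ramsey numbers of odd unicyclic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a connected $n$-vertex graph with exactly one cycle, and suppose that this cycle is odd. In 1979, Grossman conjectured that $R(F)=2n-1$ whenever $n\ge4$. We prove this for all sufficiently large $n$, with no restriction on the length of the cycle or on the degrees of $F$.

## 1 Introduction

For a graph $F$, the Ramsey number $R(F)$ is the least $N$ for which every red/blue colouring of the edges of $K_N$ contains a monochromatic copy of $F$. Exact formulas are rare, and most of them concern very sparse graphs. Paths were treated by Gerencsér and Gyárfás [GG] in 1967. Cycles were treated a few years later by Faudree and Schelp [FS] and by Rosta [Ro], who showed in particular that $R(C_n)=2n-1$ for odd $n\ge5$.

For trees, the answer depends on the shape of the tree. Haxell, Łuczak, and Tingley [HŁT] found it asymptotically for trees of small linear maximum degree, and Montgomery, Pavez-Signé, and Yan [MPY] recently found it exactly for such trees. Yan [Y] then obtained an asymmetric version. Without a degree condition no formula is known, although Zhao [Z] proved that $R(T)\le2n-2$ for every large $n$-vertex tree $T$. This bound now follows for all $n\geq2$ from the Erdős–Sós theorem (see [W]).

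In this paper, we study trees with one extra edge. Call a graph *odd unicyclic* if it is connected, has exactly one cycle, and this cycle is odd. Colour $K_{2n-2}$ with two disjoint red cliques of size $n-1$, and make all other edges blue. The red components are too small to contain a connected $n$-vertex graph, and the blue graph is bipartite. Hence every $n$-vertex odd unicyclic graph $F$ satisfies
$$R(F)\ge 2n-1.\tag{$\dagger$}$$
In 1979, Grossman conjectured that here the shape of $F$ makes no difference.

**Conjecture 1.1** (Grossman [G]). *Every odd unicyclic graph $F$ on $n\ge4$ vertices satisfies $R(F)=2n-1$.*

Further evidence was given by Köhler [Kö] and by Krasikov and Roditty [KR] (see the survey [Ra]). In 2023, Low and Kapbasov [LK] confirmed the conjecture for several families containing a triangle. There is also much work on off-diagonal problems with answer $2n-1$, in which a tree or a unicyclic graph is paired with an odd cycle or a fan [BEFRS, B, HZC, LY]. As far as we are aware, Conjecture 1.1 itself was known only for special families. Our main result settles it for all large graphs.

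**Theorem 1.2.** *There exists $n_0$ such that every odd unicyclic graph $F$ on $n\ge n_0$ vertices satisfies $R(F)=2n-1$.*

The constant $n_0$ comes from the regularity lemma, and we do not settle the conjecture for $n<n_0$.

The Erdős–Sós theorem does not give Theorem 1.2, since the majority colour on $K_{2n-1}$ may be bipartite. The embedding results in [HŁT, MPY, Y] need a maximum degree condition, whereas $F$ could be a triangle with a large tree of high degree at each corner.

Our proof has a stability part and an extremal part, as in [MPY, Y], and it is built on the key idea in the stability part of [Y]. There, the weight function argument of [HŁT] is used to show that either one colour has a weight function large enough to embed the tree, or the other colour contains a large almost complete bipartite graph. We prove a dichotomy of this kind for weight functions on walks of length two (Lemma 2.8). It uses the neighbourhood of a high degree vertex only for the children of that vertex, and this is what allows arbitrary degrees.

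We also borrow some standard devices. Cutting a tree into seeds and shrubs, and postponing leaves attached to vertices of high degree, both come from work on the Loebl–Komlós–Sós conjecture [AKS, PS, Z]. The distinction between many leaves and many bare paths is as in [Kr]. Related weighted matchings are used in [DPRS].

Section 2 contains the preliminary results. Section 3 is the stability part and Section 4 is the extremal part. We end with some open questions in Section 5.

## 2 Preliminaries

### 2.1 Notation and greedy embeddings

Throughout, $n$ is large, $F$ is an $n$-vertex odd unicyclic graph, and $G$ is a red/blue coloured $K_{2n-1}$. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, and we omit rounding where it does not matter.

The cycle of $F$ is $c_0c_1\dots c_{\ell-1}$. Deleting its edges leaves trees $T_0,\dots,T_{\ell-1}$, and we root $T_i$ at $c_i$. A *connected order* is a vertex ordering in which every initial segment induces a connected graph. In such an order of $F$, every vertex has at most two earlier neighbours. If the order begins with $c_0,\dots,c_{\ell-1}$, then only $c_{\ell-1}$ has two.

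For a colour $*$, let $L_*=\{v\in V(G):d_*(v)\ge n-1\}$. Every vertex outside $L_{\rm red}$ has blue degree at least $n$, and vice versa.

Sets $P,A\subset V(G)$ are allowed to overlap unless stated otherwise. Let $e_*(P,A)$ be the number of ordered pairs in $P\times A$ that form an edge of colour $*$. The pair $(P,A)$ is *$\sigma$-complete* in colour $*$ if each vertex of either set is joined in colour $*$ to all but at most $\sigma n$ vertices of the other set.

**Lemma 2.1.** *If $\sigma n\ge 1$ and $e_{\rm red}(P,A)\le\sigma^2n^2$, then we can delete at most $\sigma n$ vertices from each set to obtain a pair that is $2\sigma$-complete in blue. If $P=A$, the two new sets are equal.*

*Proof.* From each set, delete the vertices with more than $\sigma n$ red neighbours in the other set. ∎

**Lemma 2.2.** *Let $J$ be a set of leaves of $F$. A copy of $F-J$ in colour $*$ with $N_F(J)$ embedded into $L_*$ extends to a copy of $F$ in colour $*$.*

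*Proof.* Add the leaves one at a time. At each step, at most $n-2$ neighbours of the image of the parent have been used. ∎

### 2.2 Unicyclic graphs

**Lemma 2.3.** *If $F$ has at most $n/100$ leaves, then $\Delta(F)\le n/100+2$, and $F$ contains $n/10$ vertices of degree $2$ that are pairwise at distance at least $5$ and lie in no triangle.*

*Proof.* Let $h$ be the number of leaves. As $\sum_v(d(v)-2)=0$, we have $\Delta(F)\le h+2$. Moreover, there are at most $2h$ vertices of degree other than $2$, and their total degree is at most $4h$. Unless $F$ is a cycle, the other vertices therefore induce at most $2h$ paths. In either case, there are $n/10$ disjoint $5$-vertex paths consisting of vertices of degree $2$. Take their centres. ∎

Given a labelling of the cycle, the corresponding *split* $(V_1,V_2)$ is the bipartition of the tree $F-c_0c_1$ with $c_0\in V_1$. As $\ell$ is odd, $c_1\in V_1$ and $c_{\ell-1}\in V_2$.

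**Lemma 2.4.**

1. *If $F$ has $h$ leaves, then both classes of every split have size at most $(n+h+1)/2$.*
2. *The cycle can be labelled so that the following holds. If $j=|V_2|-|V_1|$ is positive, then every $T_i$ contains at least $j$ leaves of $F$ at odd depth. In particular, $j\le n/\ell\le n/3$.*

*Proof.* The degrees in each class sum to at most $n+1$, which gives (1).

For (2), let $D_i$ be the size of the class of $F-c_ic_{i+1}$ containing $c_i$, minus the size of the other class. Let $a_i$ be the number of vertices of $T_i$ at even depth, minus the number at odd depth. On passing from $F-c_{i-1}c_i$ to $F-c_ic_{i+1}$, exactly the vertices outside $T_i$ change class. Thus $D_{i-1}+D_i=2a_i$.

Label the cycle so that $D_0=-j$ is the largest of the $D_i$. Then $a_i\le-j$ for all $i$. Every non-leaf at odd depth has a child at even depth, so $T_i$ has at least $j$ leaves at odd depth. ∎

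The next lemma cuts $F$ into small pieces.

**Lemma 2.5.** *Let $0<\xi<1$. There is a set $W\ni c_0$ with $|W|\le30/\xi$, and a proper colouring $\chi:V(F)\to[3]$ with $\chi(c_0)=3$, such that every component $K$ of $F-W$ is a tree with at most $\xi n$ vertices and satisfies one of the following.*

- **A1** *Exactly one edge $a_Ks_K$ joins $K$ to $W$, where $a_K\in K$.*
- **A2** *Exactly two edges $a_Ks_K$ and $a'_Ks'_K$ join $K$ to $W$. The vertices $a_K,a'_K\in K$ are distinct and at even distance in $K$, and $\chi(s_K)=\chi(s'_K)$.*

*At most $|W|$ components satisfy* **A2**.

We call the vertices of $W$ *seeds* and the components of $F-W$ *shrubs*.

*Proof.* Root the tree $T=F-c_0c_1$ at $c_0$. Repeatedly take a deepest vertex whose subtree has more than $\xi n$ vertices, put it in $W$, and remove its subtree. Then add $c_0,c_1,c_{\ell-1}$ to $W$, and close $W$ under lowest common ancestors. Now $|W|\le8/\xi$, and the components of $F-W=T-W$ have at most $\xi n$ vertices.

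Each component $K$ has an *upper seed*, the parent of its root. It has at most one *lower seed*, meaning a seed whose parent is in $K$, since the lowest common ancestor of two such seeds would lie in $K$.

Whenever the depths of the upper and lower seeds of a component have different parities, add the parent of the lower seed to $W$. After this, whenever the root of a component is the parent of its lower seed, add this root to $W$. These two steps at most triple $|W|$. Now, in every component with a lower seed, the two seeds have depths of equal parity, and their neighbours in the component are distinct and at even distance. Different components have different lower seeds.

Give colour $1$ to the vertices of odd depth in $T$. Give a vertex of even depth colour $3$ if it is in $T_0$, and colour $2$ otherwise. This colouring is proper, as $\chi(c_1)=2$. Since $c_0,c_{\ell-1}\in W$, each shrub together with its adjacent seeds lies either inside $T_0$ or outside it. Hence $\chi(s_K)=\chi(s'_K)$ in **A2**. ∎

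### 2.3 Szemerédi's Regularity Lemma

Two disjoint sets $C,C'$ form an *$\varepsilon$-regular* pair if, for all $X\subset C$ and $X'\subset C'$ with $|X|\ge\varepsilon|C|$ and $|X'|\ge\varepsilon|C'|$, the red densities of $(X,X')$ and $(C,C')$ differ by at most $\varepsilon$. The same then holds in blue. We use the following standard form of the regularity lemma (see [KS]).

**Theorem 2.6.** *For every $\varepsilon>0$ there is $k_0$ such that the following holds for large $n$. There are disjoint sets $C_1,\dots,C_k\subset V(G)$ of a common size $m$, with $1/\varepsilon\le k\le k_0$, that cover all but at most $\varepsilon n$ vertices. Each $C_i$ is contained in $L_{\rm red}$ or disjoint from it, and forms an $\varepsilon$-regular pair with all but at most $\varepsilon k$ of the others.*

The sets $C_i$ are called *clusters*. Given $d\gg\varepsilon$, the *reduced graph* $H$ joins two clusters in colour $*$ if they form an $\varepsilon$-regular pair of density at least $d$ in that colour.

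An edge of $G$ of colour $*$ is *hidden* if it does not lie between two clusters joined in colour $*$ in $H$. In each colour, every cluster meets at most $3dnm$ hidden edges, and at most $5dn^2$ ordered pairs of vertices form hidden edges.

**Lemma 2.7.** *Let $\varepsilon\ll d$, and let $K$ be a forest with at most $\varepsilon m$ vertices. Suppose that each $v\in K$ has a target $S_v$, which is a subset of a cluster with $|S_v|\ge\sqrt\varepsilon m$. Suppose that there are at most five distinct targets, and that the targets of adjacent vertices lie in clusters joined in red in $H$. Then there is a red copy of $K$ with every vertex embedded into its target.*

*Proof.* Root the components and embed from the roots down. We require the image of $v$ to have at least $(d-\varepsilon)|S_u|$ red neighbours in $S_u$ for each child $u$ of $v$. By regularity, this excludes at most $5\varepsilon m$ vertices. At most $\varepsilon m$ vertices are in use, and $(d-\varepsilon)\sqrt\varepsilon m>6\varepsilon m$, so a choice always exists. ∎

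### 2.4 Weight functions on walks

Let $\Gamma$ be a graph whose vertices have positive masses, and write $\|S\|$ for the mass of a set $S$. A *walk* is a triple $XYZ$ of vertices with $XY,YZ\in E(\Gamma)$, where $Z=X$ is allowed. The following lemma is our counterpart of the weight function arguments in [HŁT, Y]. We normalise the total weight to be $1$, so that a weight function is a random walk $XYZ$.

**Lemma 2.8.** *Let $\lambda\ll\zeta\ll\eta\ll1$ and $\|V(\Gamma)\|=2$. Suppose that $\Gamma$ has an edge between $P$ and $A$ whenever one of the following holds.*

- **B1** *$\|P\|,\|A\|\ge1/2-\eta$ and $\|P\|+\|A\|\ge2-\eta$.*
- **B2** *$P\subset A$, $\|P\|\ge1/2+\zeta$ and $\|A\|\ge1+\zeta$.*

*Let $Q\subset V(\Gamma)$ have $\|Q\|\ge1-\lambda$, and let $f,q,r\ge0$ satisfy $f+q+r=1$ and $f\le q$. Then there is a probability distribution on the walks $XYZ$ with $X\in Q$ such that every vertex $v$ satisfies*
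$$f\,\mathbb P(X=v)+q\,\mathbb P(Y=v)+r\,\mathbb P(Z=v)\le(1-\lambda)\|v\|.$$

*Proof.* By the minimax theorem, it is enough to show the following. For every $g:V(\Gamma)\to[0,\infty)$ with $\sum_v\|v\|g(v)=1/(1-\lambda)$, there is a walk $XYZ$ with $X\in Q$ whose *cost* $fg(X)+qg(Y)+rg(Z)$ is at most $1$.

For $t\in[0,1]$, let $A_t=\{v:g(v)\le1-t\}$ and $B_t=\{v:g(v)>1+t\}$. Then
$$\int_0^1(\|A_t\|-\|B_t\|)\,dt\ \ge\ \sum_v\|v\|(1-g(v))\ \ge\ 1-2\lambda.\tag{1}$$
Call $t$ *good* if $\|A_t\|-\|B_t\|\ge1-\eta/4$.

**Case I.** Some good $t$ has $\|A_t\|\ge1+\zeta$.

Let $A=A_t$ and $P=Q\setminus B_t$. As $A_t$ and $B_t$ are disjoint, $\|B_t\|\le1/2+\eta/8$. Hence $P$ and $A$ satisfy **B1**. If $q\ge1/2$, take an edge $XY$ with $X\in P$ and $Y\in A$. The walk $XYX$ costs at most $(1-q)(1+t)+q(1-t)\le1$.

Suppose then that $q<1/2$. If some $X\in P\cap A$ has a neighbour $Y\in P\cup A$, then $XYX$ costs at most $(1-q)(1-t)+q(1+t)\le1$. So assume that there is no such edge.

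Let $A^\circ$ be the set of vertices in $A$ with no neighbour in $A$. Then $P\cap A\subset A^\circ$. By **B2**, $\|A^\circ\|<1/2+\zeta$, so $\|A\setminus A^\circ\|>1/2$. The sets
$$P'=P\cup A^\circ\qquad\text{and}\qquad A'=(A\setminus A^\circ)\cup(P\cap A)$$
have $\|P'\|+\|A'\|=\|P\|+\|A\|$, so they satisfy **B1**. Take an edge $XY$ with $X\in P'$ and $Y\in A'$.

By our assumption, $Y\notin P\cap A$. Thus $Y\in A\setminus A^\circ$, and $Y$ has a neighbour $Z\in A$. Also $X\notin A^\circ$, so $X\in P$. As $f\le1/2$, the walk $XYZ$ costs at most $f(1+t)+(1-f)(1-t)\le1$.

**Case II.** Every good $t$ has $\|A_t\|<1+\zeta$.

The integrand in (1) is now always below $1+\zeta$. Hence the values of $t$ that are not good have measure at most $4(\zeta+2\lambda)/\eta<0.01$. Choose good values $t_1\le0.01$ and $t_2\ge0.99$, and let $B=B_{t_1}$, $A=A_{t_2}$ and $P=Q\setminus B$. Then
$$\|B\|\le\eta/3,\qquad\|A\|\ge1-\eta/4,\qquad\|P\|\ge1-\eta/2.$$
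Moreover, $g\le0.01$ on $A$, and $g\le1.01$ outside $B$.

Since $f\le q$, one of $q$ and $r$ is at least $1/3$. If $q\ge1/3$, use **B1** to find an edge $XY$ with $X\in P$ and $Y\in A$, and take $Z=X$. If $r\ge1/3$, let $N$ be the set of vertices with a neighbour in $A$. Its complement sends no edge to $A$, so $\|N\|>1+3\eta/4$ by **B1**. By **B1** again, there is an edge $XY$ with $X\in P$ and $Y\in N\setminus B$. Let $Z\in A$ be a neighbour of $Y$. In both cases, the walk costs at most $\frac23\cdot1.01+0.01<1$. ∎

## 3 Stability part

In this section, we embed $F$ whenever neither colour is nearly absent between two large sets. The colouring behind $(\dagger)$ is the basic example of the following definition.

**Definition 3.1.** $G$ is *$(\eta,\zeta,\rho)$-extremal* if there are a colour $*$ and sets $P,A\subset V(G)$ with $e_*(P,A)\le\rho n^2$ such that one of the following holds.

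- *Type 1:* $|P|,|A|\ge(1/2-\eta)n$ and $|P|+|A|\ge(2-\eta)n$.
- *Type 2:* $P\subset A$, $|P|\ge(1/2+\zeta)n$ and $|A|\ge(1+\zeta)n$.

**Theorem 3.2.** *Let $1/n\ll\rho\ll\zeta\ll\eta\ll1$. If $G$ is not $(\eta,\zeta,\rho)$-extremal, then it contains a monochromatic copy of $F$.*

The proof has four stages. We first choose the constants so that few edges of $F$ meet vertices of intermediate degree.

Fix $\delta\ll d\ll\lambda\ll\rho$. To each $\beta>0$, associate a constant $\varepsilon\ll\beta,\delta$, the corresponding $k_0$ from Theorem 2.6, a constant $\xi\ll1/k_0$, and $\beta^-=\delta\xi/30<\beta$. Let $\beta_0=\delta$ and $\beta_{i+1}=\beta_i^-$.

The degrees of $F$ sum to $2n$. So for some $i\le\lceil2/\delta\rceil$, the vertices with degree in $[\beta_{i+1}n,\beta_in)$ have total degree at most $\delta n$. Fix $\beta=\beta_i$ and its associated constants. There are boundedly many possibilities for $i$, so we may assume that $n$ is large in terms of all of these constants.

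Apply Lemma 2.5 with $\xi$. A seed is *heavy* if its degree is at least $\beta n$. There are at most $2/\beta$ heavy seeds, and the other seeds have total degree at most $\delta n+|W|\beta^-n\le2\delta n$.

A shrub $K$ is *ordinary* if it satisfies **A1** and $s_K$ is heavy, and is *special* otherwise. There are at most $3\delta n$ special shrubs. A shrub with one vertex is a leaf of $F$, and we call it a *bud*.

Finally, apply Theorem 2.6 with $\varepsilon$, and let $H$ be the reduced graph with density parameter $d$.

### 3.1 Stage 1: a triangle

A cluster is *rich* in colour $*$ if at least half of its vertices have degree at least $(1-2\sqrt d)n$ in that colour. One of these vertices meets at most $6dn$ hidden edges of colour $*$. Hence the neighbours of such a cluster in colour $*$ in $H$ cover at least $(1-3\sqrt d)n$ vertices.

**Claim 3.3.** *For some colour $*$, there is a triangle of colour $*$ in $H$ whose clusters are all rich in colour $*$, and one of whose clusters is contained in $L_*$.*

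*Proof.* Let $L=L_{\rm red}$ and $L'=V(G)\setminus L\subset L_{\rm blue}$. We are done if the clusters in $L$ span a red triangle, or if those in $L'$ span a blue triangle. Otherwise, Mantel's theorem gives
$$e_{\rm red}(L,L)\le|L|^2/2+5dn^2\qquad\text{and}\qquad e_{\rm blue}(L',L')\le|L'|^2/2+5dn^2.$$
Each edge between $L$ and $L'$ is counted exactly once in the next sum, so
$$\sum_{v\in L}d_{\rm red}(v)+\sum_{v\in L'}d_{\rm blue}(v)\le\frac{(2n-1)^2}{2}+10dn^2\le(2n-1)(n-1)+11dn^2.$$
Every term is at least $n-1$, so at most $11\sqrt dn$ terms exceed $n-1+\sqrt dn$. All other vertices have degree at least $(1-2\sqrt d)n$ in both colours. Therefore, the clusters that are not rich in both colours cover at most $22\sqrt dn$ vertices.

Take any cluster. By symmetry, suppose that it lies in $L_{\rm red}$. Its red neighbours in $H$ that are rich in red cover a set $P$ of at least $(1-25\sqrt d)n$ vertices. Two of these clusters are joined in red, since otherwise $e_{\rm red}(P,P)\le5dn^2$ and $G$ is extremal of Type 1. This gives the triangle. ∎

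### 3.2 Stage 2: the seeds

Assume that the triangle is red, and let its clusters be $C_1,C_2,C_3$.

If there are at least $\lambda n/10$ buds, then we *postpone* all buds. In this case, we number the triangle so that $C_{\chi(s_K)}\subset L_{\rm red}$ for at least $\lambda n/30$ buds $K$. If there are fewer buds, nothing is postponed and the numbering is arbitrary.

In each cluster $C_i$, fix a *reserve* $R_i$ of size $dm$. For $j\in[3]$, let $C'_j$ consist of the vertices $v\in C_j$ with the following two properties.

- **C1** $d_{\rm red}(v)\ge(1-2\sqrt d)n$.
- **C2** $d_{\rm red}(v,R_i)\ge d^2m/2$ for all but at most $\sqrt\varepsilon k$ of the red neighbours $C_i$ of $C_j$ in $H$.

By regularity, at most $\sqrt\varepsilon m$ vertices of $C_j$ fail **C2**. Hence $|C'_j|\ge m/3$.

Choose $\varphi(c_0)\in C'_3$ with at least $dm/4$ red neighbours in each of $C'_1$ and $C'_2$. Give each other seed $s$ the target $C'_{\chi(s)}\setminus\{\varphi(c_0)\}$, intersected with $N_{\rm red}(\varphi(c_0))$ if $s$ is adjacent to $c_0$. There are at most five distinct targets. Applying Lemma 2.7 to the forest $F[W]-c_0$, we obtain a red embedding $\varphi$ of $F[W]$ with $\varphi(s)\in C'_{\chi(s)}$ for all $s\in W$.

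### 3.3 Stage 3: allocating the shrubs

Let $\theta=d\,2^{-2/\beta}$. Partition each $C_i\setminus(R_i\cup\varphi(W))$ according to red adjacency to the images of the heavy seeds, and discard the parts of size less than $\theta m$. Call the remaining parts *cells*. They miss at most $5dn$ vertices of $G$, so their total size is $2n'$ for some $(1-3d)n\le n'\le n$.

Let $\Gamma$ be the graph on the cells in which two cells are adjacent if their clusters are joined in red in $H$. Give a cell $D$ mass $|D|/n'$. If two sets of cells have no edge of $\Gamma$ between them, then all red edges between their unions are hidden. As $G$ is not extremal, $\Gamma$ satisfies the hypothesis of Lemma 2.8 with $\eta/2$ and $2\zeta$ in place of $\eta$ and $\zeta$.

Let $M=8/d^2$, and consider a shrub $K$ that is not postponed. Suppose that $K$ has $q_0$ vertices at odd distance from $a_K$, and $r_0$ vertices at positive even distance from $a_K$. We define a set $Q_K$ of cells and a triple $(f_K,q_K,r_K)$.

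- If $K$ is ordinary, then $Q_K$ is the set of cells contained in $N_{\rm red}(\varphi(s_K))$, and the triple is $(1,\max\{q_0,1\},r_0)$.
- If $K$ is special, then $Q_K$ is the set of cells in those clusters $C_i$ for which $\varphi(s_K)$, and also $\varphi(s'_K)$ if it is defined, has at least $d^2m/2$ red neighbours in $R_i$. The triple is $(M,M+q_0,r_0)$.

In both cases $f_K\le q_K$ and $\|Q_K\|\ge1-\lambda$. For ordinary shrubs, the second inequality follows from **C1**, since every cell is contained in $N_{\rm red}(\varphi(s_K))$ or disjoint from it. For special shrubs, it follows from **C2**, the richness of $C_{\chi(s_K)}$, and the equality $\chi(s_K)=\chi(s'_K)$.

Put $w_K=f_K+q_K+r_K$. Then $w_K\le2\xi n$, and
$$\sum_Kw_K\le n+\lambda n/10+6M\delta n\le(1+\lambda/2)n'.$$

Independently for each $K$, choose a walk $X_KY_KZ_K$ from the distribution that Lemma 2.8 gives for $Q_K$ and $(f_K,q_K,r_K)/w_K$. The *load* of a cell $D$ is
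$$\sum_K\big(f_K\mathbf 1_{X_K=D}+q_K\mathbf 1_{Y_K=D}+r_K\mathbf 1_{Z_K=D}\big).$$
Its mean is at most $(1-\lambda/2)|D|$, and its variance is at most $2\xi n|D|$. By Chebyshev's inequality, it exceeds $(1-\lambda/4)|D|$ with probability at most $32\xi n/(\lambda^2\theta m)$.

There are at most $k_0/\theta$ cells, and $m\ge n/k_0$. By the choice of $\xi$, we can therefore fix the walks so that every cell $D$ has load at most $(1-\lambda/4)|D|$.

### 3.4 Stage 4: embedding the shrubs

We embed the shrubs that are not postponed one at a time, using the following targets.

In a shrub $K$, the vertex $a_K$ has target $X_K$. The vertices at odd distance from $a_K$ have target $Y_K$, and all other vertices have target $Z_K$. There is one exception. If $K$ is special and $X_K\subset C_i$, then $a_K$ instead has target $R_i\cap N_{\rm red}(\varphi(s_K))$, and $a'_K$, if it is defined, instead has target $R_i\cap N_{\rm red}(\varphi(s'_K))$.

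Since $a'_K$ is at even distance from $a_K$, adjacent vertices have targets in clusters joined in red in $H$. The targets also ensure that all edges from $K$ to the seeds are red.

The number of vertices embedded into a cell is at most its load, so each cell always has at least $\lambda\theta m/4$ unused vertices. The load bound also shows that at most $m/M$ special shrubs have $X_K\subset C_i$. Thus at most $d^2m/4+|W|$ vertices of $R_i$ are ever used. It follows that every target always has at least $\sqrt\varepsilon m$ unused vertices. As $|K|\le\xi n\le\varepsilon m$, we can embed $K$ by applying Lemma 2.7 to the unused parts of its targets.

It remains to embed any postponed buds. Begin with those whose seed was not embedded into $L_{\rm red}$. At most $n-\lambda n/30<(1-2\sqrt d)n$ vertices are in use during this step, so **C1** lets us embed these buds greedily. The remaining buds can be added by Lemma 2.2. This completes the proof of Theorem 3.2. ∎

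## 4 Extremal part

In this section, we deal with the colourings left over by Theorem 3.2.

**Theorem 4.1.** *Let $1/n\ll\rho\ll\zeta\ll\eta\ll1$. If $G$ is $(\eta,\zeta,\rho)$-extremal, then it contains a monochromatic copy of $F$.*

We start with three greedy embedding lemmas. Each of them also holds with the colours exchanged.

**Lemma 4.2.** *Let $P$ and $A$ be disjoint, with $(P,A)$ $\sigma$-complete in blue. Let $(V_1,V_2)$ be a split with $|P|\ge|V_1|+2\sigma n$ and $|A|\ge|V_2|+2\sigma n$. Let $xw$ be a blue edge with $w\in P$ and $x\notin A$. If $x\in P$ or $d_{\rm blue}(x,A)\ge d_F(c_0)+\sigma n$, then there is a blue copy of $F$.*

*Proof.* Take a connected order that begins with $c_0$, $c_1$ and the other neighbours of $c_0$. Embed $c_0$ to $x$ and $c_1$ to $w$. Then embed the rest of $V_1$ into $P$, and $V_2$ into $A$, in this order. Each earlier neighbour excludes at most $\sigma n$ vertices, except possibly $c_0$ when $x\notin P$. In that case, the condition on $d_{\rm blue}(x,A)$ leaves room for the neighbours of $c_0$. ∎

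**Lemma 4.3.** *Let $1/n\ll\sigma\le1/1000$, and suppose that $F$ has at least $15\sigma n$ leaves. Let $(P,A)$ be $\sigma$-complete in blue, with $|P|,|A|\ge(1-\sigma)n$ and $|P\cap L_{\rm blue}|\ge30\sigma n$. Let $xw$ be a blue edge with $w\in P\cap L_{\rm blue}$. Suppose that $x$ has at least $0.4n$ blue neighbours in $A$, at least $30\sigma n$ of which are in $L_{\rm blue}$. Then there is a blue copy of $F$.*

*Proof.* Label the cycle so that $c_0$ has the least degree on it, and let $(V_1,V_2)$ be the split. Then $d_F(c_0)\le n/3+2$. Each of $T_1$ and $T_2$ contains at least as many leaves as $c_0$ has children in $T_0$. So we can choose a set $J$ of $10\sigma n$ leaves not adjacent to $c_0$. Let $Y=N_F(J)\setminus\{c_1\}$.

Choose disjoint sets $S_1\subset P\cap L_{\rm blue}$ and $S_2\subset N_{\rm blue}(x)\cap A\cap L_{\rm blue}$, avoiding $x$ and $w$, with $|S_i|=|Y\cap V_i|+2\sigma n$. Let $S=S_1\cup S_2$.

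Embed $F-J$ in a connected order that begins with $c_0$, $c_1$ and the other neighbours of $c_0$. Send $c_0$ to $x$, $c_1$ to $w$, and $Y\cap V_i$ into $S_i$. Send the rest of $V_1$ into $P\setminus S$, and the rest of $V_2$ into $A\setminus S$.

A vertex of $Y$ always has a choice, by the sizes of $S_1$ and $S_2$. Any other neighbour of $c_0$ has at least $0.4n-15\sigma n-(n/3+3)>0$ choices. Each remaining vertex has at least
$$(1-\sigma)n-(|Y|+4\sigma n)-2\sigma n-(n-|J|-|Y|)=3\sigma n$$
choices. Lemma 2.2 completes the embedding. ∎

**Lemma 4.4.** *Suppose that $F$ has at most $n/100$ leaves. Let $U,X\subset V(G)$ be disjoint, with $|X|\le n/10$ and $|U|+|X|\ge n+3b$. Suppose that every vertex of $U$ has at most $b$ blue neighbours in $U$, and every vertex of $X$ has at least $2|X|$ red neighbours in $U$. Then there is a red copy of $F$.*

*Proof.* Let $Z$ consist of $|X|$ of the vertices given by Lemma 2.3. Embed $Z$ onto $X$, and embed $N_F(Z)$ greedily into $U$ along red edges. The set $N_F(Z)$ is independent, and each vertex not yet embedded has at most one neighbour in it.

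Embed the remaining vertices into $U$, following a connected order of $F$. Each has at most three neighbours already embedded, so it has at least $|U|-(n-|X|-1)-3b\ge1$ choices. ∎

### 4.1 Almost monochromatic sets

The following lemma covers the colourings that resemble the construction for $(\dagger)$.

**Lemma 4.5.** *Let $1/n\ll\mu\ll1$. If a set $U_0$ of at least $(1-\mu)n$ vertices has $e_*(U_0,U_0)\le\mu n^2$ for some colour $*$, then $G$ contains a monochromatic copy of $F$.*

*Proof.* Suppose not, and say that $*$ is blue. Let $\sigma=2\sqrt\mu$. By Lemma 2.1, there is a set $U$ of size $(1-\sigma)n$ with $(U,U)$ $\sigma$-complete in red.

Applying Lemma 4.3 in red, with $P=A=U'$, gives the following.

- **D1** Suppose that $F$ has at least $n/100$ leaves and $\sigma\le\alpha\le1/2000$. If $|U'|\ge(1-\alpha)n$ and $(U',U')$ is $\alpha$-complete in red, then $|U'\cap L_{\rm red}|<31\alpha n$.

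We claim that $e_{\rm red}(U,V(G)\setminus U)\le100\sigma n^2$. If $F$ has at least $n/100$ leaves, this follows from **D1**, since each vertex of $U\setminus L_{\rm red}$ has at most $2\sigma n$ red neighbours outside $U$. Otherwise, Lemma 4.4 with $b=\sigma n$ shows that fewer than $4\sigma n$ vertices outside $U$ have $8\sigma n$ or more red neighbours in $U$, and the claim again follows.

Let $\tau=20\sqrt\sigma$. By Lemma 2.1, there are $A\subset U$ and $P\subset V(G)\setminus U$, each of size at least $(1-\tau)n$, with $(P,A)$ $\tau$-complete in blue.

**Case I.** $F$ has fewer than $n/100$ leaves.

By Lemmas 2.3 and 2.4, $\Delta(F)\le0.02n$ and the classes of any split have size at most $0.51n$. Lemma 4.2 then shows that $P$ and $A$ are red cliques. It also shows that no other vertex has a blue neighbour in one of these sets and $0.4n$ blue neighbours in the other.

Hence each other vertex has at least $n/2$ red neighbours in one of $P$ and $A$. Assign it to such a set. As $|G|=2n-1$, one of the two sets, together with the vertices assigned to it, has size at least $n$. Lemma 4.4 with $b=0$ and $|X|\le\tau n$ gives a red copy of $F$, a contradiction.

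**Case II.** $F$ has at least $n/100$ leaves.

Let $P^*=P\setminus L_{\rm red}$ and $A^*=A\setminus L_{\rm red}$. All vertices in these sets have blue degree at least $n$. By **D1** applied to $U$, we have $|A^*|\ge(1-2\tau)n$. We now show that $P^*$ is also large.

A vertex of $P\cap L_{\rm red}$ has blue degree at most $n-1$, and so it has at most $2\tau n-1$ blue neighbours in $P$. If $|P^*|<30\tau n$, then $U'=P\cap L_{\rm red}$ contradicts **D1** with $\alpha=31\tau$. Thus $|P^*|\ge30\tau n$, and Lemma 4.3 shows that no vertex of $P^*$ has a blue neighbour in $P$. Consequently $(P,P)$ is $2\tau$-complete in red, and **D1** gives $|P^*|\ge(1-63\tau)n$.

Apply Lemma 4.3 to $(P^*,A^*)$ and to $(A^*,P^*)$, with parameter $63\tau$. We find that no vertex has a blue neighbour in one of these sets and $0.4n$ blue neighbours in the other. So both sets are red cliques, and every vertex $x$ of $X=V(G)\setminus(P^*\cup A^*)$ satisfies
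$$\frac{d_{\rm blue}(x,P^*)}{|P^*|}+\frac{d_{\rm blue}(x,A^*)}{|A^*|}\le1.$$
However, each vertex of $P^*$ has at least $n-|A^*|$ blue neighbours in $X$, and each vertex of $A^*$ has at least $n-|P^*|$. Summing over $X$ gives
$$|X|\ge2n-|P^*|-|A^*|=|X|+1,$$
a contradiction. ∎

For the rest of this section, fix $\mu$ as in Lemma 4.5, let $1/n\ll\rho\ll\zeta\ll\eta\ll\mu$, and let $\tau=2\sqrt\rho$. By Lemma 4.5, we may assume the following.

- **E1** Every set $U$ of at least $(1-\mu)n$ vertices has $e_*(U,U)>\mu n^2$ in both colours.

### 4.2 Balanced pairs

**Lemma 4.6.** *If $(P,A)$ is $\tau$-complete in blue and $|P|,|A|\ge(1-3\eta)n$, then $G$ contains a monochromatic copy of $F$.*

*Proof.* We have $e_{\rm red}(P\cap A,P\cap A)\le2\tau n^2$. So $|P\cap A|<(1-\mu)n$ by **E1**, and hence $|P\cup A|\ge(1+\mu/2)n$.

We claim that $P$ contains at least $\mu n/20$ vertices of $L_{\rm blue}$ that have a blue neighbour in $P$. If $|P\cap A|\ge\mu n/20$, then the vertices of $P\cap A$ will do, as they have blue degree at least $|P\cup A|-2\tau n$.

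Otherwise, **E1** gives $e_{\rm blue}(P\setminus A,P\setminus A)\ge0.8\mu n^2$. Then at least $\mu n/20$ vertices of $P\setminus A$ have at least $\mu n/20$ blue neighbours in $P\setminus A$. Their blue degrees are at least $|A|-\tau n+\mu n/20\ge n$. This proves the claim, and by symmetry it also holds for $A$.

If $F$ has at least $45\eta n$ leaves, we can now apply Lemma 4.3 with $\sigma=3\eta$. Otherwise, the classes of any split have size at most $(1/2+23\eta)n$ by Lemma 2.4. As $|P\cup A|\ge(1+\mu/2)n$, there are disjoint sets $P'\subset P$ and $A'\subset A$, each of size at least $(1/2+\mu/5)n$, such that $P'$ contains a blue edge. Lemma 4.2 then gives a blue copy of $F$. ∎

### 4.3 Unbalanced pairs

**Lemma 4.7.** *Let $(P,A)$ be $\tau$-complete in blue, with $|A|\ge(1+\zeta/2)n$. Suppose that one of the following holds.*

- **F1** *$|P|\ge(1/2+\zeta/2)n$ and $P\cap A\ne\varnothing$.*
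- **F2** *$|P|\ge(1/2-2\eta)n$ and $|P|+|A|\ge(2-2\eta)n$.*

*Then $G$ contains a monochromatic copy of $F$.*

*Proof.* Label the cycle as in Lemma 2.4(2), let $(V_1,V_2)$ be the split, and put $t=|V_2|$. We may assume that $A$ contains a blue edge, as otherwise it is a red clique of size at least $n$.

If $|P|\ge t+3\tau n$, choose $P'\subset P$ of size $t+2\tau n$ avoiding this edge, and apply Lemma 4.2 to $(A\setminus P',P')$.

If $P\cap A\ne\varnothing$, then $P$ contains a blue edge. If in addition $|P|\ge|V_1|+3\tau n$, choose $P'\subset P$ of size $|V_1|+2\tau n$ containing such an edge, and apply Lemma 4.2 to $(P',A\setminus P')$.

As one class of the split has size at most $n/2$, these two arguments deal with **F1**. We may therefore assume that **F2** holds and that $|P|<t+3\tau n$. In particular, $t\ge(1/2-3\eta)n$.

**Case I.** $t\le(1/2+3\eta)n$.

Here $|A\setminus P|\ge(2-2\eta)n-2|P|\ge(1-10\eta)n$. By **E1** and averaging, some $n/4$ vertices of $A\setminus P$ span at least $\mu n^2/200$ blue edges. So there is a non-empty set $C\subset A\setminus P$, with $|C|\le n/4$, in which the minimum blue degree is at least $\mu n/50$.

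The degrees in $V_2$ sum to $n-1$, so at least $(3t-n)/2\ge n/5$ vertices of $V_2$ have degree at most $2$. Let $Z$ consist of $6\eta n$ of them, not including $c_{\ell-1}$.

Embed $F$ in blue, in a connected order beginning with $c_0,\dots,c_{\ell-1}$. Send $Z\cup N_F(Z)\cup\{c_0,c_1\}$ into $C$, the rest of $V_1$ into $A\setminus(P\cup C)$, and $V_2\setminus Z$ into $P$. Each edge of $F$ then has both ends sent into $C$, or has one end sent into $P$ and the other into $A$.

At most $18\eta n+2$ vertices go into $C$. Each of them has at most one earlier neighbour, and hence at least $\mu n/50-\tau n-18\eta n-2>0$ choices. The other vertices can be embedded because
$$|A\setminus(P\cup C)|\ge0.7n\qquad\text{and}\qquad|P|\ge t-5\eta n\ge|V_2\setminus Z|+2\tau n.$$

**Case II.** $t>(1/2+3\eta)n$.

Let $j=2t-n$. By Lemma 2.4(2), we have $6\eta n<j\le n/3$ and $\ell\le1/(6\eta)$. Also $|V_1|\le|P|-\eta n$, so by the argument above we may assume that $P\cap A=\varnothing$. Note that $|P|<t+3\tau n\le0.7n$. Let $A^*=A\cap L_{\rm blue}$.

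**Case II.1.** $|A^*|\ge j+4\tau n$.

Let $J$ be a set of $j$ leaves at odd depth in $T_0$. Then $J\subset V_2$, and $Y=N_F(J)\cup\{c_0\}$ is contained in $V_1\setminus\{c_1\}$. Choose $S\subset A^*$ of size $|Y|+2\tau n+1$, and embed $c_0$ into $S$. At most $|P|+2\eta n<n-1$ vertices lie outside $A$, so the image of $c_0$ has a blue neighbour in $A$. Embed $c_1$ to this neighbour.

Continue in a connected order of $F-J$, sending $Y$ into $S$, the rest of $V_1$ into $A\setminus S$, and $V_2\setminus J$ into $P$. This is possible by the size of $S$, and because $|A\setminus S|\ge0.9n$ and $|V_2\setminus J|=|V_1|\le|P|-\eta n$. Lemma 2.2 gives a blue copy of $F$.

**Case II.2.** $|A^*|<j+4\tau n$.

Let $U=A\setminus A^*\subset L_{\rm red}$. Each vertex of $U$ has blue degree at most $n-2$, and has at least $|P|-\tau n$ blue neighbours in $P$. It is therefore joined in red to all but at most $b=n-|P|+\tau n$ vertices of $U$. By **F2**,
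$$|U|-b\ge n-j-3\eta n>n-2j\qquad\text{and}\qquad|U|-2b\ge|P|-j-3\eta n\ge n/7>\ell.$$

Let $J$ be a set of $2j$ leaves of $F$, which exists by Lemma 2.4(2). Embed $F-J$ into $U$ in red, in a connected order beginning with $c_0,\dots,c_{\ell-1}$. The second inequality lets us embed $c_{\ell-1}$, and the first lets us embed every other vertex. Lemma 2.2 gives a red copy of $F$. ∎

### 4.4 Proof of Theorem 1.2

*Proof of Theorem 4.1.* Let $P$ and $A$ be as in Definition 3.1. Without loss of generality, $e_{\rm red}(P,A)\le\rho n^2$ and $|P|\le|A|$. By Lemma 2.1, deleting at most $\sqrt\rho n$ vertices from each set leaves a pair that is $\tau$-complete in blue.

If $(P,A)$ is of Type 2, then Lemma 4.7 applies to the new pair with **F1**. If it is of Type 1 and $|A|\ge(1+\eta)n$, then Lemma 4.7 applies with **F2**. Otherwise $|P|,|A|\ge(1-2\eta)n$, and Lemma 4.6 applies. ∎

*Proof of Theorem 1.2.* Choose $1/n_0\ll\rho\ll\zeta\ll\eta\ll1$, and let $n\ge n_0$. By Theorems 3.2 and 4.1, every red/blue coloured $K_{2n-1}$ contains a monochromatic copy of $F$. Together with $(\dagger)$, this gives $R(F)=2n-1$. ∎

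## 5 Concluding remarks

Theorem 1.2 leaves only finitely many cases of Conjecture 1.1, but they are far too large to check. A proof for all $n\ge4$ would need to avoid the regularity lemma.

The theorem can fail once a second cycle is present. Add one vertex to the construction for $(\dagger)$, and join it in blue to all the others. Every blue odd cycle passes through this vertex. So a connected $n$-vertex graph with two vertex-disjoint odd cycles has Ramsey number at least $2n$. This suggests the following question.

**Question 5.1.** Fix $s\ge2$ and let $n$ be large. Is $R(F)=2n-1$ for every connected non-bipartite $n$-vertex graph $F$ that has at most $s$ cycles and can be made bipartite by deleting one vertex?

It is also natural to ask for an asymmetric version in the spirit of [Y]. Our proof of Lemma 4.5 uses the fact that the graphs sought in the two colours have the same number of leaves, so it does not give one directly.

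**Question 5.2.** Let $n$ be large, and let $F_1$ and $F_2$ be odd unicyclic graphs on $n$ vertices. Does every red/blue coloured $K_{2n-1}$ contain a red copy of $F_1$ or a blue copy of $F_2$?
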